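\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\newcommand{\w}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\rd}{{\rm d}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BP}{{\mathbb P}}
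\newcommand{\bk}{{\mathbf k}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Ker}{{\rm Ker}}

\title[Convergence of formal equivalence for all members]{Regular singularities and convergence of formal equivalence for all members of a covering family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Hwang proved that formal equivalences converge along a general member of a bracket-generating family of compact submanifolds, under two immersivity conditions. We treat all members of an arbitrary covering family, including singular members and members whose normal bundles are not semi-positive. On a compact K\"ahler manifold, convergence holds for every member if and only if the formal vector fields along a very general member form a finite-dimensional space. Every bracket-generating family has this property. On an arbitrary complex manifold, the same property gives convergence outside a canonical hypersurface of the parameter space, the irregular locus of a meromorphic connection. Among free members, this hypersurface is exactly the closure of the set where convergence fails.
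\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

This paper is about the following property of a compact analytic subset of a complex manifold.

\begin{definition}\label{d.FPC}
Let $A$ be a compact analytic subset of a complex manifold $X$. Its formal neighborhood $(A/X)_\infty$ is the system of subspaces defined by the powers of the ideal of $A$. A {\em formal isomorphism} $\phi:(A/X)_\infty\to(\w A/\w X)_\infty$ to another such pair is a compatible system of isomorphisms of these subspaces. It is {\em convergent} if it is induced by a biholomorphic map between neighborhoods of $A$ and $\w A$. We say that $A\subset X$ satisfies {\em the formal principle with convergence} if all such $\phi$ are convergent, for all complex manifolds $\w X$.
\end{definition}

Commichau--Grauert \cite{CG} and Hirschowitz \cite{Hi} established this property for submanifolds with sufficiently positive normal bundles. Semi-positive normal bundles have been approached through families of deformations. Hwang \cite{Hw19} obtained the weaker formal principle for general members of a large class of families. Convergence was then proved for general rational curves of Goursat type by Hwang \cite{Hw24}, and in much greater generality by Hong and Hwang \cite{HH}. We use the following setting, which contains Set-up 1.4 of \cite{HH}.

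\begin{setup}\label{set.K}
Let $X$ be a connected complex manifold of dimension $n$. A {\em covering family} on $X$ consists of a connected complex manifold $\sK$ and a closed complex subspace $\sU\subset\sK\times X$ whose projections
$$\sK\stackrel{\rho}{\longleftarrow}\sU\stackrel{\mu}{\longrightarrow}X$$
have the following properties:
\begin{itemize}
\item[(i)] $\rho$ is proper and flat, with irreducible and reduced general fiber;
\item[(ii)] $\mu(\sU)$ has an interior point.
\end{itemize}
Then $\sU$ is irreducible and reduced, all fibers of $\rho$ are connected, and $\mu$ is generically submersive. The sets $A_z:=\mu(\rho^{-1}(z))$, $z\in\sK$, are the {\em members} of $\sK$. A point $z$ is {\em free} if $\rho$ is smooth and $\mu$ is submersive at all points of $\rho^{-1}(z)$. The free points form an open subset $\sK^{\rm fr}\subset\sK$.
\end{setup}

For instance, $\sK$ may be a resolution of a whole irreducible component of the Douady space, so that all degenerations are members.

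\begin{definition}\label{d.BG}
The family $\sK$ is {\em bracket-generating} if there is a smooth point $y\in\sU$, at which $\rho$ and $\mu$ are submersive, such that local sections of $\Ker(\rd\rho)$ and $\Ker(\rd\mu)$ together with their iterated brackets span $T_y\sU$.
\end{definition}

This agrees with the definition in \cite{HH} by Lemma 7.10 there. The main theorem of that paper reads as follows.

\begin{theorem}[{\cite[Theorem 1.8]{HH}}]\label{t.HH}
Let $\sK$ be a bracket-generating covering family which is an open subset of the Douady space of $X$, with $\rho$ smooth. Assume that the maps $y\mapsto\rd\mu(\Ker\,\rd_y\rho)$ and $y\mapsto\rd\rho(\Ker\,\rd_y\mu)$, with values in Grassmannian bundles over $X$ and $\sK$, are generically immersive. Then the members in a nonempty Zariski-open subset of $\sK$ satisfy the formal principle with convergence.
\end{theorem}

The Zariski-open subset here comes from a stratification of a variety of graded Lie algebras, and the method gives no information outside it. We ask which hypothesis on $\sK$ is really needed, and which members really have to be excluded. The relevant invariant is the following. As usual, {\em very general} means outside a countable union of nowhere dense analytic subsets.

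\begin{definition}\label{d.FT}
Let $\fg_z:=H^0((A_z/X)_\infty,TX)$ be the space of formal vector fields along $A_z$. They are not required to be tangent to $A_z$. For very general $z$, the dimension of $\fg_z$ has a constant value $r\in\{0,1,\dots,\infty\}$ (see Section \ref{s.connection}). We say that $\sK$ is {\em of finite type} if $r<\infty$.
\end{definition}

Our main result says that on a compact K\"ahler manifold no member has to be excluded.

\begin{theorem}\label{t.Kahler}
In Set-up \ref{set.K}, assume that $X$ is compact and bimeromorphic to a K\"ahler manifold. Then every member of $\sK$ satisfies the formal principle with convergence if and only if $\sK$ is of finite type. This is the case whenever $\sK$ is bracket-generating.
\end{theorem}

The target $\w X$ of the formal isomorphism is still arbitrary here. Without any assumption on $X$, we have the following.

\begin{theorem}\label{t.general}
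Let $\sK$ be a covering family on a complex manifold.
\begin{itemize}
\item[(i)] If $\sK$ is bracket-generating, then it is of finite type.
\item[(ii)] If $\sK$ is not of finite type, then its very general members violate the formal principle with convergence.
\item[(iii)] If $\sK$ is of finite type, there is a canonical analytic subset $\sS\subset\sK$, empty or of pure codimension one, such that $A_z$ satisfies the formal principle with convergence for every $z\notin\sS$.
\item[(iv)] In {\rm (iii)}, the member $A_z$ violates the formal principle with convergence for every $z$ in a dense open subset of $\sS\cap\sK^{\rm fr}$.
\end{itemize}
\end{theorem}

Thus the immersivity conditions in Theorem \ref{t.HH} can be dropped, and $\sK^{\rm fr}\setminus\sS$ is the largest open set of free points for which its conclusion holds. The hypersurface $\sS$ can be nonempty under all the hypotheses of Theorem \ref{t.HH}. This is shown by Example \ref{ex.irregular}, which is also an example of the kind asked for by Mok (see the introduction of \cite{Hw24}). We do not decide whether convergence holds at the points of $\sS$ not covered by (iv) or by Theorem \ref{t.Kahler}.

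Corollary 1.9 of \cite{HH}, on general lines in hypersurfaces, can now be strengthened.

\begin{corollary}\label{c.hyp}
Let $X\subset\BP^{n+1}$, $n\ge4$, be a smooth hypersurface of degree $d<n$.
\begin{itemize}
\item[(i)] If $d\le\frac n2+1$, then every line on $X$ satisfies the formal principle with convergence.
\item[(ii)] If $X$ is very general, then so does every connected curve on $X$ whose irreducible components are rational.
\end{itemize}
\end{corollary}

This includes the lines with normal bundle $\sO(1)^{\oplus2}\oplus\sO(-1)$ on a cubic fourfold.

\medskip
The strategy is as follows. For a family of finite type, the spaces $\fg_z$ form a flat meromorphic connection on $\sK$, and $\sS$ is the divisor along which it is irregular. To study a formal isomorphism $\phi$ along $A_z$, we approach $z$ by an arc. The jets of $\phi$ along the arc solve a nonlinear differential equation, whose linearization is controlled by the pull-back of this connection. The essential point is that the connection depends on $X$ and $\sK$ alone. If the pull-back has a regular singularity, the formal solution converges. On a compact K\"ahler manifold, regularity follows from the compactness of cycle spaces. At a general free point of $\sS$, on the other hand, there is a rapidly decaying vector field on a sector, and regluing $X$ by its flow produces a divergent formal isomorphism. No prolongation procedure is used.

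Several ingredients have precedents. The use of Douady spaces in this problem goes back to Hirschowitz \cite{Hi}. The chains of flows in Proposition \ref{p.BG} are analogous to the iterated Segre maps of CR geometry \cite{BER,BMR}, where divergence caused by irregular singularities was discovered by Kossovskiy and Shafikov \cite{KS}. Lemma \ref{l.ODE} is a version for systems of a theorem of Malgrange \cite{Ma89}. The maximal family of cycles in Section \ref{s.Kahler} follows an idea of Campana \cite{Ca}, and the regluing in Section \ref{s.diverge} is modeled on the realization of Stokes data by Martinet and Ramis \cite{MR}.

\medskip
Sections \ref{s.prelim} and \ref{s.criterion} recall standard facts and prove a convergence criterion for power series, which does not involve families. Section \ref{s.connection} constructs the connection and proves Theorem \ref{t.general} (i) and (ii). Part (iii) is proved in Section \ref{s.converge}, Theorem \ref{t.Kahler} in Section \ref{s.Kahler}, and part (iv) in Section \ref{s.diverge}. Section \ref{s.examples} contains the examples.

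\section{Convergence criterion: Preliminaries}\label{s.prelim}

Complex manifolds are Hausdorff and second countable. We write $\Delta$ for a small disc around $0\in\C$. An {\em arc} is a germ of a holomorphic map from $(\Delta,0)$.

\subsection{Formal neighborhoods}

\begin{lemma}\label{l.Taylor}
Let $A\subset X$ be a connected compact analytic subset.
\begin{itemize}
\item[(i)] A formal vector field along $A$ whose Taylor series vanishes at one point is zero.
\item[(ii)] A formal isomorphism whose Taylor series converges at every point of $A$ is convergent.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g$ be a formal function along $A$ in a coordinate chart. Its derivatives $\p^\alpha g$ restrict to holomorphic functions on $A$. If the Taylor series of $g$ vanishes at $x$, these functions have zero germs at $x$, so they vanish on all irreducible components through $x$. Hence the set of points where the Taylor series vanishes is open and closed. On this set $g=0$, by Krull's theorem. This gives (i). In (ii), it shows that the formal isomorphism agrees near each point with the sum of its Taylor series. These sums glue to a local biholomorphism near $A$. It is injective on the compact set $A$, hence near $A$.
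\end{proof}

\begin{lemma}\label{l.lines}
Let $g$ be a formal power series at $0\in\C^n$, and let $\nu:(\C^N,0)\to(\C^n,0)$ be a holomorphic germ of generic rank $n$.
\begin{itemize}
\item[(i)] If $g\circ\nu=0$, then $g=0$.
\item[(ii)] If $g(\nu(tv))\in\C[[t]]$ converges for all $v$ in a nonmeager subset of $\C^N$, then $g$ converges.
\end{itemize}
\end{lemma}

\begin{proof}
If $g\circ\nu=0$, the chain rule and the rank condition give $(\p_ig)\circ\nu=0$ for all $i$. Iterating, we obtain (i). In (ii), let $g_j$ be the homogeneous part of degree $j$ of $g\circ\nu$. By Baire's theorem, there are a ball and a constant $C$ with $|g_j|\le C^j$ on the ball for all $j\ge1$. Cauchy's inequalities at its center give $|g_j|\le C_1^j$ on the unit ball. So $g\circ\nu$ converges. Since $\nu$ has generic rank $n$, this implies the convergence of $g$ by the theorem of Eakin and Harris \cite{EH}.
\end{proof}

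We use the following three results.

\begin{theorem}\label{t.tools}
\begin{itemize}
\item[(i)] {\rm (Grauert, see \cite[Chapter III]{BS})} For a proper holomorphic map $f:Z\to S$, a coherent sheaf $\mathcal F$ on $Z$ and $s\in S$, the completion of $(f_*\mathcal F)_s$ is $\varprojlim_jH^0(f^{-1}(s),\mathcal F/\fm_s^j\mathcal F)$.
\item[(ii)] {\rm (Pourcin \cite{Po})} Let $Z\to\Delta$ be proper and flat, and let $\w X$ be a complex manifold. There is a complex space $H$ over $\Delta$ such that $\Delta$-morphisms $S\to H$ correspond functorially to morphisms $Z\times_\Delta S\to\w X$. It is the open subspace of graphs in the relative Douady space of $Z\times\w X$.
\item[(iii)] {\rm (P{\l}oski \cite{Pl})} Let $\widehat y(t)$, with $\widehat y(0)=0$, be a formal solution of a convergent system $f(t,y)=0$. Then $\widehat y(t)=y(t,b(t))$, where $y(t,u)$ is convergent, $y(0,0)=0$, $f(t,y(t,u))\equiv0$, and $b(t)$ is a tuple of formal series with $b(0)=0$.
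\end{itemize}
\end{theorem}

\subsection{Regular singularities}

Put $\bk=\C\{t\}[t^{-1}]$ and $\bK=\C((t))$. A prime denotes $\rd/\rd t$. A finite-dimensional differential module $(W,\nabla)$ over $\bK$ is {\em regular} if it has a $\C[[t]]$-lattice stable under $t\nabla$. Submodules and quotients of regular modules are regular. A differential module over $\bk$ is regular if its extension to $\bK$ is. By Fuchs's criterion, this is equivalent to the moderate growth of its flat sections on sectors.

\begin{definition}\label{d.irregular}
Let $\Sigma$ be a nowhere dense analytic subset of a complex manifold $\sK$. Let $\sG$ be a torsion-free coherent sheaf, locally free outside $\Sigma$, with a flat connection which is holomorphic outside $\Sigma$ and meromorphic along $\Sigma$. A component of $\Sigma$ of codimension one is {\em regular} if, near one of its points, there are coordinates $(t,s)$ with $\Sigma=\{t=0\}$ such that the restriction of $\sG$ to each disc $s={\rm const}$ is regular. The union of the other components of codimension one is the {\em irregular divisor} of $\sG$.
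\end{definition}

\begin{theorem}\label{t.Deligne}
In Definition \ref{d.irregular}, let $\sS$ be the irregular divisor.
\begin{itemize}
\item[(i)] If $\gamma$ is an arc not contained in $\Sigma$ and $\gamma(0)\notin\sS$, then $(\gamma^*\sG)_0\otimes\bk$ is regular.
\item[(ii)] Near each point of a dense open subset of $\sS$, the sheaf $\sG$ is free and there are coordinates $(t,s)$ centered at the point, with $\Sigma=\{t=0\}$, such that the following holds. On some sector
$$\Omega=\{0<|t|<\delta,\ |\arg t|<\delta,\ |s|<\delta\}$$
there is a nonzero flat section which is $O(|t|^N)$ for every $N$.
\end{itemize}
\end{theorem}

Part (i) is Deligne's criterion \cite[Th\'eor\`eme II.4.1 and erratum]{De}, applied on $\sK\setminus\sS$. Part (ii) is contained in the Hukuhara--Turrittin--Sibuya theory with parameters, see \cite[Section 3]{Ma96} and \cite[Section II.5]{Sa}. Namely, at a general point of $\sS$ and after a ramification in $t$, the connection is formally a sum of regular connections twisted by exponentials $e^{q(t,s)}$, and the decomposition lifts to a small sector around any direction. Some $q$ is a unit times a negative power of $t$. One rotates $t$ so that this $e^q$ decays around $\arg t=0$.

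\subsection{Convergent germs over $\bK$}

Give $\bK$ the $t$-adic topology and put $\fm=t\C[[t]]$.

\begin{definition}\label{d.germ}
A {\em chart} at $b\in\bK^d$ is a map $\fm^d\to\bK^d$, $u\mapsto p+t^mu$, with $p\in\bk^d$ and $m\in\mathbb Z$, whose image contains $b$. A germ $G$ at $b$ of a map to $\bK^e$ is a {\em convergent germ} if, in some chart,
$$G(p+t^mu)=t^{-N}F(t,u)\quad\mbox{with }F\in\C\{t,u\}^e.$$
For $d=0$, this is just an element of $\bk^e$.
\end{definition}

The germ has the same form in all smaller charts, and it sends points of $\bk^d$ to $\bk^e$. Differentiating $t^{-N}F(t,t^{-m}(y-p))$ in $y_i$, or in $t$ at fixed $y$, we obtain convergent germs $\p_iG$ and $\p_tG$. These operations commute, and with $DG=(\p_1G,\dots,\p_dG)$ we have
\begin{equation}\label{e.chain}
G(b)'=(\p_tG)(b)+DG(b)\,b'.
\end{equation}
Let $b_m\in\bk^d$ be the sum of the terms of $b$ of degree at most $m$. Taylor's formula for $F$ gives, for all large $m$,
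\begin{equation}\label{e.Taylor}
G(b_m+t^mv)=G(b_m)+t^mDG(b_m)v+t^{2m-C}R_m(t,v).
\end{equation}
Here $C$ is independent of $m$, and $R_m$ is a convergent power series of order at least two in $v$. Moreover, $G(b_m)\to G(b)$ and $DG(b_m)\to DG(b)$.

\begin{lemma}\label{l.germ}
\begin{itemize}
\item[(i)] A composition of convergent germs is a convergent germ.
\item[(ii)] If $DG(b)$ is invertible, then $G$ has an inverse which is a convergent germ.
\item[(iii)] If $(\p_1^{\alpha_1}\cdots\p_d^{\alpha_d}G)(b)=0$ for all $\alpha$, then $G=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a chart at $G(b)$. For large $m$, the expression of (\ref{e.Taylor}) in this chart is a convergent series in $(t,v)$ vanishing at the origin. This gives (i). In (ii), for large $m$ the series
$$t^{-m}DG(b_m)^{-1}\big(G(b_m+t^mv)-G(b_m)\big)$$
is $v$ plus convergent terms of order at least two in $v$, so the usual inverse function theorem applies. In (iii), write $b=p+t^mu(t)$. The assumption says that $F(t,u(t)+v)=0$ in $\C[[t,v]]^e$, whence $F=0$.
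\end{proof}

\section{Convergence criterion: Statement and proof}\label{s.criterion}

Let $w=(w_1,\dots,w_n)$. For $a\in\bK[[w]]^n$, let $j_ka$ be the finite tuple of its coefficients of degree at most $k$ in $w$.

\begin{theorem}\label{t.criterion}
Let $L=\sum_ie_i\,\p/\p w_i$ with $e_i\in\bk$, and let $\nabla=\p/\p t-L$ act on $\bK[[w]]^n$. Let $W\subset\bK[[w]]^n$ be a finite-dimensional $\nabla$-stable subspace which is regular. Suppose that $a\in\bK[[w]]^n$ satisfies $\nabla a=0$ and the following condition.
\begin{itemize}
\item[($*$)] For every $k$, there are $d\ge0$, $b\in\bK^d$ and a convergent germ $G$ at $b$ such that $G(b)=j_ka$ and the image of $DG(b)$ is contained in $j_kW$.
\end{itemize}
Then all coefficients of $a$ belong to $\bk$.
\end{theorem}

We reduce the theorem to the following lemma (compare \cite{Ma89}).

\begin{lemma}\label{l.ODE}
Let $b\in\bK^d$ satisfy $b'=\Psi(b)$, where $\Psi$ is a convergent germ at $b$. If the differential module $(\bK^d,\ \eta\mapsto\eta'-D\Psi(b)\eta)$ is regular, then $b\in\bk^d$.
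\end{lemma}

\begin{proof}
There is $P\in{\rm GL}_d(\bK)$ such that $tP^{-1}(D\Psi(b)P-P')$ has entries in $\C[[t]]$. This condition on $P$ is open, so we can take $P\in{\rm GL}_d(\bk)$. After replacing $b$ by $P^{-1}b$, we may assume that $tb'=\Theta(b)$, where $\Theta$ is a convergent germ and $D\Theta(b)$ has entries in $\C[[t]]$. Let $\Lambda$ be the constant term of $D\Theta(b)$. Write $b=b_m+t^mv$ with $v\in\fm^d$ and $m$ large. By (\ref{e.Taylor}),
$$tv'+(m-\Lambda)v=h+(D\Theta(b_m)-\Lambda)v+t^{m-C}R_m(t,v)$$
for some $h\in\bk^d$. All other terms lie in $\fm^d$, so $h$ does too. The right hand side is thus a convergent series $\sum E_{i\beta}t^iv^\beta$, with $E_{0\beta}=0$ for $|\beta|\le1$.

Use the maximum norm on $\C^d$. For large $m$ we have $\|(j+m-\Lambda)^{-1}\|\le1$ for all $j\ge1$. The scalar equation $V=\sum\|E_{i\beta}\|t^iV^{|\beta|}$ has a convergent solution $V=\sum_{j\ge1}V_jt^j$ by the implicit function theorem. By induction on $j$, the coefficient of $t^j$ in $v$ has norm at most $V_j$. Hence $v$ converges.
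\end{proof}

\begin{proof}[Proof of Theorem \ref{t.criterion}]
Fix any $k\ge1$ such that $j_{k-1}$ is injective on $W$, and choose $(b,G)$ in ($*$) with $d$ minimal. By Lemma \ref{l.germ}, any convergent germs with linearly independent differentials at $b$ can be taken as part of the coordinates $y_1,\dots,y_d$. Such a change preserves ($*$).

{\em Step 1. A convergent germ $H$ with $H(b)=0$ is zero.} Suppose not. We may assume that $H$ is scalar. By Lemma \ref{l.germ} (iii), after replacing $H$ by one of its derivatives, we have $H(b)=0$ and $DH(b)\ne0$. Take $H$ as the coordinate $y_d$. The restriction of $G$ to $y_d=0$ satisfies ($*$), which contradicts the minimality of $d$.

{\em Step 2. $DG(b)$ is injective.} Let $e$ be its rank. We may assume that $y_1,\dots,y_e$ are components of $G$. Then $\p_iG(b)=0$ for $i>e$, so $\p_iG=0$ by Step 1. Thus $G$ depends only on $y_1,\dots,y_e$, and $e=d$ by minimality.

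{\em Step 3.} Let $\bar G$ be the part of $G$ of degree at most $k-1$ in $w$. By Step 2 and the choice of $k$, the map $D\bar G(b)$ is injective. So we may assume that $y_1,\dots,y_d$ are components of $\bar G$. Regard $L$ as a matrix over $\bk$ sending $k$-jets to $(k-1)$-jets. By (\ref{e.chain}), the equation $\nabla a=0$ gives
$$(\p_t\bar G)(b)+D\bar G(b)\,b'=LG(b).$$
The components corresponding to $y_1,\dots,y_d$ read $b'=\Psi(b)$, where $\Psi$ consists of $d$ components of $LG$. By Step 1, we have the identity of germs
$$\p_t\bar G+D\bar G\cdot\Psi=LG.$$
Apply $\p_i$, evaluate at $b$, and use (\ref{e.chain}) for $\p_i\bar G$. This gives
$$\big(\p_i\bar G(b)\big)'-L\,\p_iG(b)=-\sum_l\p_i\Psi_l(b)\,\p_l\bar G(b).$$
Let $\omega_i\in W$ be the element with $j_k\omega_i=\p_iG(b)$. The left hand side is $j_{k-1}\nabla\omega_i$. Since $j_{k-1}$ is injective on $W$, we get $\nabla\omega_i=-\sum_l\p_i\Psi_l(b)\,\omega_l$. The $\omega_i$ are linearly independent by Step 2. They therefore span a submodule of $W$ isomorphic to the module in Lemma \ref{l.ODE}, which is consequently regular. Hence $b\in\bk^d$, and $j_ka=G(b)$ has entries in $\bk$.
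\end{proof}

\section{The connection arising from a covering family}\label{s.connection}

From now on we work in Set-up \ref{set.K}.

\begin{definition}\label{d.V}
Let $\sI$ be the ideal of $\sU$ in $\sK\times X$. Let $\sU_k$ be the subspace defined by $\sI^{k+1}$, with projections $\rho_k$ and $\mu_k$. Define the coherent sheaf
$$\sV_k:=\rho_{k*}\mu_k^*TX$$
on $\sK$. A local section of $\mu_k^*TX$ is represented by a vector field $\sigma(z,x)$ on $X$ depending on $z$. We have the following maps:
\begin{itemize}
\item[(i)] the restrictions $\sV_l\to\sV_k$ for $l\ge k$;
\item[(ii)] $\nabla:\sV_{k+1}\to\Omega^1_{\sK}\otimes\sV_k$, given by differentiation in $z$;
\item[(iii)] $\ev_k:\rho^*\sV_k\to\mu^*J^k(TX)$, given by taking the $k$-jet in $x$ at the points of $\sU$.
\end{itemize}
The generic rank of $\sV_l\to\sV_k$ is nonincreasing in $l$. Let $r_k$ be its eventual value.
\end{definition}

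By generic flatness \cite{Fr} and Grauert's base change theorem \cite[Chapter III]{BS}, there are nowhere dense analytic subsets $\Sigma_0\subset\Sigma_1\subset\cdots$ of $\sK$ with the following property. Outside $\Sigma_l$, the sheaf $\sV_l$ is locally free and commutes with base change, and the maps $\sV_l\to\sV_k$ have constant rank. We include in $\Sigma_0$ the points over which the fiber of $\rho$ is reducible or nonreduced. From now on, a point of $\sK$ is {\em very general} if it lies in no $\Sigma_l$. An arc in $\sK$ is {\em very general} if it is contained in no $\Sigma_l$.

For very general $z$, the space $\fg_z$ is the inverse limit of the fibers of the $\sV_k$ at $z$. The stable images in this system have dimensions $r_k$, and the maps between them are surjective. Hence
$$\dim\fg_z=r:=\sup\nolimits_kr_k.$$

\begin{definition}\label{d.G}
Assume that $r<\infty$. Let $\sG_k\subset\sV_k/{\rm torsion}$ be the saturation of the image of $\sV_l$ for large $l$. The map $\ev_k$ kills torsion, so it is defined on $\rho^*\sG_k$. By the Leibniz rule, $\nabla$ induces a map $\sG_{k+1}\to\Omega^1_{\sK}\otimes\sG_k$. Take $k$ with $r_k=r$. Then $\sG_{k+1}\to\sG_k$ is an isomorphism of vector bundles outside $\Sigma:=\Sigma_l$, for large $l$. So $\nabla$ defines a connection on $\sG:=\sG_k$, meromorphic along $\Sigma$. It is flat because partial derivatives commute. Different choices of $k$ give meromorphically isomorphic connections. We define $\sS\subset\sK$ to be the irregular divisor of $\sG$.
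\end{definition}

A holomorphic vector field $\xi$ near $A_z$ gives, near $z$, a section of $\sG$ killed by $\nabla$. Its image under $\ev_k$ is $\mu^*j^k\xi$.

\begin{lemma}\label{l.fields}
Assume that $r<\infty$, and let $z$ be very general. Then all elements of $\fg_z$ are holomorphic near $A_z$, and they give all flat sections of $\sG$ near $z$.
\end{lemma}

\begin{proof}
By Theorem \ref{t.tools} (i), the pull-backs of $\xi\in\fg_z$ define compatible elements of the completions of the stalks $\sV_{l,z}$, and these are killed by $\nabla$. Thus $\xi$ defines a formal flat section of $\sG$ at $z$. It converges because the connection is holomorphic at $z$. Its image in the completion of $\sV_{0,z}$ is $\mu^*\xi$, which is therefore holomorphic near $\rho^{-1}(z)$. Pulling back to a resolution of $\sU$ and using Lemma \ref{l.lines} (ii), we see that $\xi$ converges at each point of $A_z$. As in Lemma \ref{l.Taylor}, it is holomorphic near $A_z$. The last assertion holds because $\fg_z$ maps isomorphically to the fiber of $\sG$ at $z$.
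\end{proof}

The next two propositions prove Theorem \ref{t.general} (i) and (ii).

\begin{proposition}\label{p.BG}
A bracket-generating family is of finite type.
\end{proposition}

\begin{proof}
The condition on $y=(z,x)$ in Definition \ref{d.BG} is open, so we may take $z$ very general. Fix frames of $\Ker(\rd\rho)$ and $\Ker(\rd\mu)$ near $y$. Choose a sequence $v_1,\dots,v_N$ of members of these frames, with repetitions allowed, for which the germ
$$\nu(t_1,\dots,t_N)=\exp(t_Nv_N)\circ\cdots\circ\exp(t_1v_1)(y)$$
has the largest possible generic rank. Near a point of maximal rank close to $0$, the image of $\nu$ is a submanifold. By maximality, all members of the frames are tangent to it. The bracket condition then shows that the rank is $\dim\sU$. By Lemma \ref{l.lines} (i), an element $g$ of $R:=\widehat\sO_{\sU,y}$ is zero as soon as
\begin{equation}\label{e.words}
(v_1^{m_1}\cdots v_N^{m_N}g)(y)=0\quad\mbox{for all }m_1,\dots,m_N\ge0.
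\end{equation}

Fix coordinates at $x$, and write $\xi^i$ for the components of $\xi\in\fg_z$. Let $\sN_k\subset{\rm Hom}_{\C}(\fg_z,R)$ be the $R$-submodule generated by the maps $\xi\mapsto(\p^\alpha\xi^i)\circ\mu$ with $|\alpha|\le k$. Vector fields near $y$ act on ${\rm Hom}_{\C}(\fg_z,R)$ through $R$. They all preserve $\sN:=\bigcup_k\sN_k$, and those tangent to the fibers of $\mu$ preserve each $\sN_k$.

Let $e_1,\dots,e_p$ generate $(\rho_*\mu^*J^k(TX))_z$. By Theorem \ref{t.tools} (i), there are linear maps $c_j:\fg_z\to\widehat\sO_{\sK,z}$ with $\mu^*j^k\xi=\sum_j\rho^*c_j(\xi)\,e_j$. Consequently,
$$\sN_k\ \subset\ \sN\cap\sum_jR\cdot\rho^*c_j.$$
The module on the right is preserved by vector fields tangent to the fibers of $\rho$. It is finitely generated because $R$ is noetherian, so it lies in some $\sN_{k'}$.

Applying these two observations $N$ times, we find an integer $k$ such that $v_1^{m_1}\cdots v_N^{m_N}\sN_0\subset\sN_k$ for all $m_1,\dots,m_N$. If the $k$-jet of $\xi$ at $x$ vanishes, then each $\xi^i\circ\mu$ satisfies (\ref{e.words}). So the Taylor series of $\xi$ at $x$ is zero, and $\xi=0$ by Lemma \ref{l.Taylor}. Thus $\fg_z$ embeds in $J^k_x(TX)$.
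\end{proof}

\begin{proposition}\label{p.infinite}
If $\dim\fg_z=\infty$, then $(A_z/X)_\infty$ has a divergent automorphism.
\end{proposition}

\begin{proof}
Fix $x\in A_z$ and coordinates at $x$. The elements of $\fg_z$ vanishing to a given order along $A_z$ form a subspace of finite codimension. Put $m_0=1$. We can choose inductively nonzero elements $\xi_j\in\fg_z$, $j\ge1$, vanishing to order greater than $m_{j-1}$ along $A_z$, where $m_j$ denotes the order of $\xi_j$ at $x$. This order is finite by Lemma \ref{l.Taylor}. For any constants $c_j$, the exponential of $\sum c_j\xi_j$ is a formal automorphism. The part of degree $m_j$ of its Taylor series at $x$ is $c_j$ times the leading term of $\xi_j$, plus terms depending only on $c_1,\dots,c_{j-1}$. Choose $c_j$ so that this part has a coefficient of modulus at least $m_j!$.
\end{proof}

\section{Convergence of formal equivalences}\label{s.converge}

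Assume that $\sK$ is of finite type. For a very general arc $\gamma$ in $\sK$, put
$$V_k:=(\gamma^*\sV_k)_0\otimes\bk,\qquad V_\gamma:=\varprojlim V_k.$$
The maps $V_l\to V_k$ have the generic ranks. Hence, for large $l$, the image of $V_l$ in $V_k$ equals that of $V_\gamma$. Moreover, $V_\gamma$ is identified with the differential module $(\gamma^*\sG)_0\otimes\bk$.

\begin{proposition}\label{p.arc}
Let $\phi:(A_z/X)_\infty\to(\w A/\w X)_\infty$ be a formal isomorphism. Let $(\gamma(t),x(t))$ be an arc in $\sU$ such that $\gamma(0)=z$, the arc $\gamma$ is very general, and $V_\gamma$ is regular. Then the formal arc $\phi(x(t))$ converges.
\end{proposition}

\begin{proof}
Fix coordinates at $x(0)$ and at $\phi(x(0))$, and set
$$a:=\phi(x(t)+w)\in\C[[t,w]]^n,\qquad\nabla:=\frac{\p}{\p t}-\sum_ix_i'(t)\frac{\p}{\p w_i}.$$
Then $\nabla$ kills $a$ and the Jacobian matrix $\p_wa$. The maps $\ev_k$ give a linear map $\ev:V_\gamma\otimes\bK\to\bK[[w]]^n$, induced by $\sigma\mapsto\sigma(\gamma(t),x(t)+w)$. It commutes with $\nabla$ by the chain rule. Therefore
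$$W:=\p_wa\cdot\ev(V_\gamma\otimes\bK)$$
is $\nabla$-stable. It is regular, being a quotient of $V_\gamma\otimes\bK$. By Theorem \ref{t.criterion}, it remains to verify ($*$).

Given $k$, choose $l\ge k$ such that $V_l$ and $V_\gamma$ have the same image in $V_k$. Let $Z$ be the subspace of $\Delta\times_{\sK}\sU_l$ defined by the ideal of $t$-torsion. For small $\Delta$, it is proper and flat over $\Delta$. Let $E$ be the stalk at $0$ of the direct image on $\Delta$ of the pull-back of $TX$ to $Z$. Since $\gamma(t)\notin\Sigma_l$ for small $t\ne0$, base change gives $E\otimes\bk=V_l$.

Let $Z_m\subset Z$ be defined by $t^m=0$. The map $Z_m\to X$ factors through an infinitesimal neighborhood of $A_z$. Composing with $\phi$, we get compatible morphisms $\phi_m:Z_m\to\w X$, that is, a formal section of the space $H\to\Delta$ of Theorem \ref{t.tools} (ii). Apply Theorem \ref{t.tools} (iii) to local equations of $H$. We obtain $b\in\fm^d$ and a holomorphic map $F$ to $\w X$, defined near $Z_1\times\{0\}$ in $Z\times\C^d$, such that
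$$F(\cdot,b(t))=\phi_m\quad\mbox{on }Z_m\mbox{ for all }m.$$
Let $u_1,\dots,u_d$ be the coordinates of $\C^d$. The derivatives $(\p F/\p u_i)(\cdot,b(t))$ are compatible sections of $\phi_m^*T\w X$. The differential of $\phi$ identifies this bundle with the pull-back of $TX$. By Theorem \ref{t.tools} (i), it follows that
\begin{equation}\label{e.variation}
\frac{\p F}{\p u_i}(\cdot,b(t))=\rd\phi(\xi_i)\quad\mbox{for some }\xi_i\in E\otimes\C[[t]].
\end{equation}

The map $(t,w)\mapsto(t,x(t)+w)$, taken modulo $(w)^{l+1}$, factors through $\Delta\times_{\sK}\sU_l$. It factors through $Z$ because its source has no $t$-torsion. Pull $F$ back by this map, and let $G(u)$ be the tuple of coefficients of degree at most $k$ in $w$. Its entries belong to $\C\{t,u\}$, so $G$ is a convergent germ at $b$. We have $G(b)=j_ka$, and (\ref{e.variation}) gives
$$\p_iG(b)=j_k\big(\p_wa\cdot\ev_k(\xi_i)\big).$$
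By the choice of $l$, the image of $\xi_i$ in $V_k\otimes\bK$ comes from $V_\gamma\otimes\bK$. Thus $\p_iG(b)\in j_kW$, which is ($*$).
\end{proof}

\begin{theorem}\label{t.arcs}
Let $\sK$ be of finite type, let $z\in\sK$, and let $\sB\subset\sU$ be a nowhere dense analytic subset. Assume that $V_\gamma$ is regular for every arc $(\gamma,x)$ in $\sU$, not contained in $\sB$, such that $\gamma(0)=z$ and $\gamma$ is very general. Then $A_z$ satisfies the formal principle with convergence.
\end{theorem}

\begin{proof}
Let $\phi$ be a formal isomorphism along $A_z$, and let $x_0\in A_z$. Take a resolution $\sU'\to\sU$ and coordinates centered at a point of $\sU'$ over $(z,x_0)$. The map to $X$ is a germ $\nu:(\C^N,0)\to(X,x_0)$ of generic rank $n$. For $v$ outside a meager subset of $\C^N$, the line $t\mapsto tv$ is contained neither in the inverse image of $\sB$ nor in that of any $\Sigma_l$. For these $v$, the series $\phi(\nu(tv))$ converges by Proposition \ref{p.arc}. By Lemma \ref{l.lines} (ii), the Taylor series of $\phi$ at $x_0$ converges. We conclude by Lemma \ref{l.Taylor} (ii).
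\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general} (iii)]
For $z\notin\sS$, Theorem \ref{t.Deligne} (i) shows that Theorem \ref{t.arcs} applies with $\sB=\emptyset$.
\end{proof}

\section{Regularity on compact K\"ahler manifolds}\label{s.Kahler}

Recall that a reduced compact complex space is in Fujiki's class $\mathcal C$ if it is bimeromorphic to a compact K\"ahler manifold. This class is stable under passing to analytic subsets, projective bundles and normalizations. For a space in $\mathcal C$, the reduced Douady space and the Barlet space of cycles have countably many irreducible components, all of them compact \cite{Fu78,Fu82}. In this section, a {\em subvariety} is an irreducible compact analytic subset.

The key point is that the vector fields in Lemma \ref{l.fields} are algebraic over $X$, in the following sense.

\begin{proposition}\label{p.algebraic}
Assume that $X$ is in the class $\mathcal C$, that $\sK$ is compact, and that $0<r<\infty$. Let $z_0\in\sK$ be very general, let $k$ be large, and let $P\to X$ be the projective completion of the vector bundle $J^k(TX)$. Then $\fg:=\fg_{z_0}$ has a basis $\xi_1,\dots,\xi_r$ such that the graph of each $j^k\xi_i$ is contained in an $n$-dimensional subvariety $\Gamma_i\subset P$.
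\end{proposition}

The proof needs some preparation. By Lemma \ref{l.fields}, the elements of $\fg$ are defined on a connected neighborhood $U$ of $A_{z_0}$. Taking $k$ large and shrinking $U$, we may assume that $r_k=r$ and that $j^{k-1}_x$ is injective on $\fg$ for all $x\in U$. Let $B\subset\sK\setminus\Sigma$ be a ball around $z_0$ whose members lie in $U$. Over $B$, the space of flat sections of $\sG=\sG_k$ is $\fg$. Consider the embedding
$$e:U\times\fg\to P,\qquad e(x,\xi)=j^k_x\xi.$$

Over a Zariski-open subset of $\sU$, the image of $\ev_k:\rho^*\sG\to\mu^*J^k(TX)$ is a subbundle of rank $r$. The closure of its total space is a subvariety of $\sU\times_XP$. Over $\rho^{-1}(B)$, the map from this total space to $P$ is $(y,\xi)\mapsto e(\mu(y),\xi)$. So the image of the closure is a subvariety of $P$ of dimension $n+r$, which contains $e(U\times\fg)$. Let $M$ be its normalization, a space in the class $\mathcal C$. Then $e$ lifts to an open embedding, and we regard
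$$M^o:=U\times\fg$$
as an open subset of $M$. Let $\pr:M^o\to\fg$ be the projection.

\begin{definition}\label{d.horizontal}
A subvariety $Y\subset M$ is {\em horizontal} if it meets $M^o$ and $\pr$ is locally constant on $Y\cap M^o$.
\end{definition}

The total space of $J^k(TX)$ carries the contact form $\omega$, with values in the pull-back of $J^{k-1}(TX)$. In jet coordinates $(x_j,p^i_\alpha)$, its components are $\rd p^i_\alpha-\sum_jp^i_{\alpha+1_j}\rd x_j$ for $|\alpha|<k$. After twisting by a multiple of the divisor at infinity, $\omega$ is holomorphic on $P$. The value of $e^*\omega$ on $(v,\eta)\in T_xU\times\fg$ is $j^{k-1}_x\eta$, so $\Ker(e^*\omega)=\Ker(\rd\,\pr)$. The identity theorem for $\omega$ now gives the following.
\begin{itemize}
\item[(H)] A subvariety $Y\subset M$ is horizontal as soon as $\pr$ is constant on a nonempty open subset of $Y\cap M^o$.
\end{itemize}

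Consider the Zariski closure of the set of horizontal subvarieties in the Barlet space of $M$. It has countably many irreducible components $Q$. Each $Q$ is compact, and the horizontal subvarieties are Zariski dense in it. For such a $Q$, let $Y_q$ be the support of the cycle $q$, and let
$$Q\stackrel{\pi}{\longleftarrow}\sY:=\{(q,m):m\in Y_q\}\stackrel{p}{\longrightarrow}M$$
be the projections. Let $Q^o\subset Q$ be the nonempty Zariski-open set of irreducible reduced cycles. If the cycles have dimension $d$ and $T\subset Q$ is a subvariety, then $\pi^{-1}(T)$ has pure dimension $\dim T+d$. It is therefore irreducible when $T$ meets $Q^o$.

\begin{lemma}\label{l.closed}
For every $q\in Q$, the map $\pr$ is locally constant on $Y_q\cap M^o$.
\end{lemma}

\begin{proof}
Consider the points of $\sY$ where $\pi$ is a submersion of manifolds and the pull-back of $\omega$ is nonzero on $\Ker(\rd\pi)$. They form a Zariski-open set whose image in $Q$ misses the horizontal subvarieties. This set is therefore empty. Hence the fibers of $(\pi,\pr\circ p)$ on $p^{-1}(M^o)$ have dimension $d$ at a dense set of points. By semicontinuity, they have dimension $d$ at all points.
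\end{proof}

The points of $M^o$ are horizontal, so $p$ is surjective for some $Q$. Fix such a $Q$ for which the dimension $d$ of the cycles is maximal. Let $M^*\subset M^o$ be the complement of the countably many subvarieties swept out by the components for which $p$ is not surjective. A horizontal subvariety meeting $M^*$ has dimension at most $d$.

\begin{lemma}\label{l.sweep}
Let $C\subset\sY$ be a subvariety such that $p(C)$ is horizontal. If $\pi(C)$ contains a point $q\in Q^o$ with $Y_q\cap M^*\ne\emptyset$, then $\pi(C)=\{q\}$.
\end{lemma}

\begin{proof}
Put $T=\pi(C)$. Then $Y':=p(\pi^{-1}(T))$ is a subvariety containing $Y_q$. On some nonempty open subset $C'\subset C$, the map $\pr\circ p$ is defined and has a constant value $\xi$. The set $\pi(C')$ has interior points in $T$. By Lemma \ref{l.closed}, the analytic subset $\{\pr\circ p=\xi\}$ of $\pi^{-1}(T)\cap p^{-1}(M^o)$ has a fiber of dimension $d$ over each point of $\pi(C')$. So it has dimension $\dim T+d$, and contains a nonempty open subset of $\pi^{-1}(T)$. The image of this subset has interior points in $Y'$, and $Y'$ is horizontal by (H). Since $Y'$ meets $M^*$, it has dimension at most $d$, so $Y'=Y_q$. Thus $T\cap Q^o=\{q\}$ and $T=\{q\}$.
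\end{proof}

\begin{proof}[Proof of Proposition \ref{p.algebraic}]
For general $m\in M$, each irreducible component of $p^{-1}(m)$ meets $\pi^{-1}(Q^o)$. If also $m\in M^*$, Lemma \ref{l.sweep} shows that these components are points. Thus $p$ is generically finite.

Choose $((z,x),\xi)\in\rho^{-1}(B)\times\fg$ such that $z$ is very general, the point $m=(x,\xi)$ lies in $M^*$, and $p^{-1}(m)$ consists of points of $\pi^{-1}(Q^o)$ at which $p$ is locally biholomorphic. Since $\mu$ is generically submersive, this excludes only a meager set. In particular, the possible $\xi$ span $\fg$. Fix $(q,m)\in p^{-1}(m)$.

Let $Y$ be any horizontal subvariety through $m$. An irreducible component of $p^{-1}(Y)$ through $(q,m)$ maps onto $Y$, so Lemma \ref{l.sweep} gives $Y\subset Y_q$. Applying this to the other cycles of $Q$ through $m$, we see that $p^{-1}(m)$ is a single point. So $p$ is bimeromorphic. Applying it to $A_z\times\{\xi\}$, we get $A_z\times\{\xi\}\subset Y_q$.

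Now let $m'\in A_z\times\{\xi\}$. By Lemma \ref{l.sweep}, the point $(q,m')$ is isolated in $p^{-1}(m')$. Since $M$ is normal, Zariski's main theorem shows that $p^{-1}$ is holomorphic near $m'$. Thus $\pi\circ p^{-1}$ is holomorphic near $A_z\times\{\xi\}$, and it has the constant value $q$ on this set.

Every holomorphic function $h$ on a connected neighborhood of $A_z$ is constant. Otherwise the fields $h^j\eta$, for a nonzero $\eta\in\fg$, would be linearly independent in the finite-dimensional space $\fg_z$. Using a local embedding of $Q$ at $q$, we conclude that $\pi\circ p^{-1}$ is constant on a neighborhood of $A_z\times\{\xi\}$ in $U\times\{\xi\}$. Hence $U\times\{\xi\}\subset Y_q$. As $Y_q$ is horizontal, it has dimension $n$. Its image in $P$ is the required subvariety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.Kahler}]
By Propositions \ref{p.BG} and \ref{p.infinite}, it remains to prove that all members of a family of finite type satisfy the formal principle with convergence.

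The Zariski closure of the image of $\sK$ in the Douady space is compact and irreducible. A resolution $\overline\sK$ of it carries a covering family which includes all members of $\sK$. A proper analytic subset of the closure has nowhere dense inverse image in $\sK$. So some member is very general in both families, and $\overline\sK$ is of finite type. We may therefore assume that $\sK$ is compact. If $r=0$, Theorem \ref{t.arcs} applies trivially. Assume that $r>0$.

Take $\xi_i$ and $\Gamma_i$ from Proposition \ref{p.algebraic}. Let $\sB\subset\sU$ be a nowhere dense analytic subset containing the singular locus and $\rho^{-1}(\Sigma)$, such that at each $y\notin\sB$ the map $\ev_k$ is injective on $\rho^*\sG$ and all $\Gamma_i\to X$ have finite fibers over $\mu(y)$. The flat frame of $\rho^*\sG$ given by the $\xi_i$ can be continued along all paths in the connected manifold $\sU\setminus\sB$. By the identity theorem, $\ev_k$ maps each continuation of $\xi_i$ into $\Gamma_i$.

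Let $(\gamma,x)$ be an arc in $\sU$ not contained in $\sB$, with $\gamma$ very general. We obtain a basis of multivalued flat sections of $V_\gamma$. Their images under $\ev_k$ lie on the analytic sets $\Delta\times_X\Gamma_i$, which are proper over $\Delta$ and have finite fibers over $t\ne0$. These images are thus convergent Puiseux series with poles of finite order. Since $\ev_k$ has a left inverse over $\bk$, the flat sections have moderate growth. So $V_\gamma$ is regular, and Theorem \ref{t.arcs} applies to every $z\in\sK$.
\end{proof}

\section{Divergence along the irregular divisor}\label{s.diverge}

Let $\sK$ be of finite type, and let $z\in\sS\cap\sK^{\rm fr}$ be a point as in Theorem \ref{t.Deligne} (ii), with coordinates $(t,s)$ and a small sector $\Omega$. We prove that $A:=A_z$ violates the formal principle with convergence.

We write $t$ also for $t\circ\rho$. Let $\sigma$ be the image of the rapidly decaying flat section in $\mu^*TX$. It is defined on the connected manifold $\rho^{-1}(\Omega)$, and it is $O(|t|^N)$ for every $N$. Apply Lemma \ref{l.fields} at a very general point of $\Omega$, and then the identity theorem. This shows that $\sigma$ is nonzero and locally constant on the fibers of $\mu$.

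\begin{lemma}\label{l.tangent}
Near $\rho^{-1}(z)$, the fibers of $\mu$ are tangent to the hypersurface $\{t=0\}$.
\end{lemma}

\begin{proof}
Otherwise, near some point of this hypersurface, there is a section $v$ of $\Ker(\rd\mu)$ with $v(t)=1$. The flow of $v$ moves each nearby point of $\rho^{-1}(\Omega)$ to $\{t=0\}$ with $\arg t$ fixed. Along this path, $\sigma$ is constant and tends to zero. So $\sigma$ vanishes on an open set, a contradiction.
\end{proof}

Thus, near each point of $\rho^{-1}(z)$, we have $t=u\cdot(y\circ\mu)$, where $u$ is a unit and $y$ is a coordinate function on $X$. Choose a $C^\infty$ submanifold of $\sU$ containing $\rho^{-1}(z)$, whose tangent spaces are complementary to $\Ker(\rd\mu)$. It defines a $C^\infty$ section $\iota:U\to\sU$ of $\mu$ over a neighborhood $U$ of $A$, with $\iota(A)=\rho^{-1}(z)$. Put $\tau:=t\circ\iota$. Locally $\tau=(u\circ\iota)\,y$, so $Y:=\{\tau=0\}$ is a smooth complex hypersurface containing $A$. Moreover,
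\begin{equation}\label{e.ratio}
(\tau\circ\mu)/t\ \mbox{ is continuous and equals }1\mbox{ on }\rho^{-1}(z).
\end{equation}

\begin{definition}\label{d.n}
For a compact interval $I\subset\R$, let $\fn(I)$ be the space of germs of holomorphic vector fields on the sectors
$$\{x\in U'\setminus Y:\ \arg\tau(x)\in I'\}$$
which are $O(|\tau|^N)$ for every $N$. Here $U'$ and $I'$ run over the neighborhoods of $A$ and $I$, and different values of $\arg\tau(x)$ count as different points of the sector. Put $\fn:=\fn(\{0\})$ and $\fh:=\fn([0,2\pi])$. An element $\eta\in\fh$ has two restrictions $\eta_0,\eta_{2\pi}\in\fn$.
\end{definition}

By Cauchy's inequalities, all derivatives of these vector fields decay rapidly as well. In particular, $\fn$ is a Lie algebra.

\begin{lemma}\label{l.cocycle}
The space $\fn$ is finite-dimensional. The map $\fh\to\fn$, $\eta\mapsto\eta_{2\pi}-\eta_0$, is injective and not surjective.
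\end{lemma}

\begin{proof}
By (\ref{e.ratio}), for $\eta\in\fn(I)$ the pull-back $\mu^*\eta$ is defined on the inverse image under $\rho$ of a sector around $I$ in $\sK$. This inverse image is connected, and $\eta=(\mu^*\eta)\circ\iota$. So $\eta=0$ as soon as $\mu^*\eta$ vanishes on an open subset. Restricting finitely many elements of $\fn$ to a neighborhood of a very general member in their common domain, we get $\dim\fn\le r$. We also see that $\eta\mapsto\eta_0$ and $\eta\mapsto\eta_{2\pi}$ are injective on $\fh$. Since $\sigma$ is locally the pull-back of a nonzero holomorphic vector field, $\sigma\circ\iota$ is a nonzero element of $\fn$.

Suppose that $\eta_{2\pi}=e^{2\pi i\lambda}\eta_0$ with $\lambda\in\C$. Then $t^{-\lambda}\mu^*\eta$ is single-valued and rapidly decaying along $t=0$. It is zero by Riemann's extension theorem, so $\eta=0$. The case $\lambda=0$ gives the injectivity. If $\dim\fh=\dim\fn$, then $\eta_0\mapsto\eta_{2\pi}$ would be an automorphism of the nonzero space $\fn$ without an eigenvector. Hence $\dim\fh<\dim\fn$.
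\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general} (iv)]
Choose $\xi\in\fn$ outside the image of the map in Lemma \ref{l.cocycle}. For small $U$ and $\delta$, its flow $g_\epsilon=\exp(\epsilon\xi)$, $|\epsilon|\le1$, is defined on the sector $|\arg\tau|<5\delta$. The difference between $g_\epsilon$ and the identity decays rapidly with all derivatives. So $g_{\epsilon*}$ acts on $\fn$, as $e^{-\epsilon\,{\rm ad}\,\xi}$. The linear map $(\eta,c)\mapsto\eta_{2\pi}-g_{\epsilon*}\eta_0-c\,\xi$ on $\fh\oplus\C$ is injective for $\epsilon=0$, hence for all $\epsilon$ in a small disc $\Delta$. In particular,
\begin{equation}\label{e.nontrivial}
\eta_{2\pi}-g_{\epsilon*}\eta_0\ne\xi\quad\mbox{for all }\eta\in\fh\mbox{ and }\epsilon\in\Delta.
\end{equation}

{\em Step 1. Regluing.} Let $\chi:\R\to[0,1]$ be a $C^\infty$ function which vanishes outside $(-\delta,4\delta)$ and equals $1$ on $[\delta,3\delta]$. On $U\times\Delta$, define
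$$\Psi(x,\epsilon):=\big(g_{\epsilon\chi(\arg\tau(x))}(x),\ \epsilon\big)$$
if $x$ lies in the sector $|\arg\tau|<5\delta$, and let $\Psi$ be the identity elsewhere. The derivatives of $\chi(\arg\tau)$ are bounded by powers of $|\tau|^{-1}$. Hence $\Psi$ is $C^\infty$ and agrees with the identity to infinite order along $Y\times\Delta$. After shrinking $U$ and $\Delta$, it is a diffeomorphism onto its image.

Let $J$ be the complex structure of $X\times\Delta$. Put $J':=\Psi^*J$ on the sector $|\arg\tau|<2\delta$, and $J':=J$ elsewhere. As $\Psi$ is holomorphic for $\delta<|\arg\tau|<3\delta$, this is a $C^\infty$ almost complex structure, equal to $J$ to infinite order along $Y\times\Delta$. It is integrable outside $Y\times\Delta$, hence everywhere. By the Newlander--Nirenberg theorem, $\sX:=(U\times\Delta,J')$ is a complex manifold, and its projection to $\Delta$ is holomorphic.

If $h$ is a local holomorphic function on $\sX$, then $\bar\p_Jh$ vanishes to infinite order along $Y\times\Delta$. So the Taylor expansion of $h$ along $Y\times\Delta$ is a power series in $y$ with holomorphic coefficients. In particular, Taylor expansion defines a formal isomorphism $\phi$ over $\Delta$, from $X\times\Delta$ to $\sX$, along $A\times\Delta$. It restricts to formal isomorphisms $\phi_\epsilon:(A/X)_\infty\to(A/\sX_\epsilon)_\infty$ of the fibers.

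{\em Step 2. Some $\phi_\epsilon$ diverges.} Suppose that they all converge. After shrinking $\Delta$, we can write $\phi$ in finitely many charts as $\sum h_\alpha(a,\epsilon)w^\alpha$, where $(a,w)$ are coordinates with $A=\{w=0\}$. In these charts, choose compact subsets of $A$ whose interiors cover $A$. For a positive integer $C$, consider the set of $\epsilon$ such that $|h_\alpha(\cdot,\epsilon)|\le C^{|\alpha|+1}$ on these subsets for all $\alpha$. These sets are closed and cover $\Delta$. By Baire's theorem, one of them contains a disc $\Delta'$. So $\phi$ is induced near $A\times\Delta'$ by a biholomorphic map $\Phi$ over $\Delta'$.

For $h$ as above, the Taylor coefficients of $h\circ\Phi-h$ along $Y\times\Delta'$ are holomorphic and vanish to infinite order at the points of $A\times\Delta'$. Hence, near $A\times\Delta'$, the map $\Phi$ agrees with the identity to infinite order along $Y\times\Delta'$.

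Identify holomorphic vector fields with the corresponding real vector fields. Then $v:=\Phi_*(\p/\p\epsilon)$ is holomorphic for $J'$. Fix $\epsilon\in\Delta'$. On the fiber over $\epsilon$, put
$$\eta:=v-\frac{\p}{\p\epsilon}\ \ (\delta<\arg\tau<2\pi-\delta),\qquad\zeta:=\Psi_*v-\frac{\p}{\p\epsilon}\ \ (|\arg\tau|<\tfrac32\delta).$$
Near $A$, both are tangent to the fiber, holomorphic for $J$, and rapidly decaying. Where $-\frac32\delta<\arg\tau<-\delta$, the map $\Psi$ is the identity, so $\zeta=\eta$. Where $\delta<\arg\tau<3\delta$, we have $\Psi(x,\epsilon)=(g_\epsilon(x),\epsilon)$, so $\zeta=\xi+g_{\epsilon*}\eta$ on the other overlap. Therefore $\eta$ extends to an element of $\fh$, with $\eta_{2\pi}=\zeta$ and $\eta_0=(g_{\epsilon*})^{-1}(\zeta-\xi)$. This contradicts (\ref{e.nontrivial}).
\end{proof}

\section{Examples of covering families}\label{s.examples}

We first show that $\sS$ can be nonempty, so that the assumption on $X$ in Theorem \ref{t.Kahler} cannot be omitted. The passage from a distribution of rank two to a family of rational curves is as in Section 4 of \cite{Hw24}.

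\begin{example}\label{ex.irregular}
On $\C^4$ with coordinates $(x,y,t,w)$, consider
$$v_0=\p_x,\qquad v_1=\p_y+x(t^2\p_t-w\p_w)+x^2\p_w.$$
The vectors $\lambda_0v_0+\lambda_1v_1$, $[\lambda_0:\lambda_1]\in\BP^1$, define a foliation by curves on $\C^4\times\BP^1$ which is nowhere tangent to $\{0\}\times\BP^1$. Choose a $C^\infty$ submanifold $X$ of real dimension $8$, containing $\{0\}\times\BP^1$ and transversal to the leaves. It inherits a complex structure from the local leaf spaces. For a small ball $\sK\subset\C^4$ around $0$, projection along the leaves is a holomorphic submersion $\mu:\sK\times\BP^1\to X$ which embeds each $\{z\}\times\BP^1$. This is a covering family with $\sK^{\rm fr}=\sK$.

The members have normal bundle $\sO^{\oplus4}/\sO(-1)\cong\sO(1)\oplus\sO^{\oplus2}$, whose space of sections is $T_z\sK$. So $\sK$ is open in the Douady space. We have
$$[v_0,v_1]=t^2\p_t-w\p_w+2x\p_w,\qquad[v_0,[v_0,v_1]]=2\p_w.$$
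Thus the family is bracket-generating, and of Goursat type in the sense of \cite{Hw24}. By \cite[Lemma 9.4]{HH}, it satisfies all the hypotheses of Theorem \ref{t.HH}.

The field $e^{1/t}\p_w$ commutes with $v_0$ and $v_1$, so it descends to a vector field near each member with $t\ne0$. This gives a flat section of $\sG$ whose image in $\mu^*TX$ is $e^{1/t}\rd\mu(\p_w)$. Since $\rd\mu(\p_w)$ vanishes nowhere, the section does not have moderate growth, and $\{t=0\}\subset\sS$. By Theorem \ref{t.general} (iv), the members in a dense open subset of $\{t=0\}$ violate the formal principle with convergence.
\end{example}

A family of finite type need not be bracket-generating.

\begin{example}\label{ex.fibration}
Let $f:X\to\sK$ be a proper surjective map from a smooth surface to a smooth curve. Assume that the general fibers are connected curves of genus at least two with nonzero Kodaira--Spencer class. The family of fibers is not bracket-generating. For a general fiber $A_z$, we have $H^0(A_z,TX|_{A_z})=0$. A nonzero element of $\fg_z$, divided by a suitable power of a local parameter at $z$, would restrict to a nonzero element of this space. Hence $r=0$ and $\sS=\emptyset$. So every fiber of $f$ satisfies the formal principle with convergence.
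\end{example}

\begin{proof}[Proof of Corollary \ref{c.hyp}]
By \cite[Corollary 9.5 and Example 9.7]{HH}, the family of lines covering $X$ is bracket-generating. In (i), the variety of lines on $X$ is irreducible by \cite[Theorem 1.3]{BR}. Apply Theorem \ref{t.Kahler} to a resolution of it.

In (ii), the curve is the image of a stable map of genus zero and some degree $e$. By \cite{RY}, the space of such maps is irreducible of dimension $e(n+2-d)+n-3$ for every $e$. Since $n+2-d\ge3$, multiple covers form a subset of smaller dimension, so a general stable map is birational from $\BP^1$ onto its image. Let $\sK$ be a resolution of the closure of the set of these images in the Hilbert scheme. It is a covering family, and the image of every stable map of genus zero and degree $e$ is a member.

By Theorem \ref{t.Kahler}, it suffices to check that $\sK$ is bracket-generating. This can be done on $\sU^{(e)}:={\rm Hom}_e(\BP^1,X)\times\BP^1$, with its projection $\rho$ and its evaluation map $\mu$, and it is enough to do so at one point. Fix a map $h:\BP^1\to\BP^1$ of degree $e$. Let $f$ parametrize a general line, and let $p\in\BP^1$ be general. Since $(f\circ h)^*TX$ is globally generated, $\sU^{(e)}$ is smooth and $\mu$ is submersive at $y=(f\circ h,p)$. Composition with $h$ identifies a neighborhood of $(f,h(p))$ in $\sU^{(1)}$ with a submanifold $\sU'$ through $y$, compatibly with both fibrations. Vector fields on $\sU'$ tangent to either fibration extend to such vector fields on $\sU^{(e)}$. Hence the span of the iterated brackets at $y$ contains $T_y\sU'$ as well as $\Ker(\rd_y\mu)$. These two subspaces span $T_y\sU^{(e)}$, because $\mu|_{\sU'}$ is submersive.
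\end{proof}

\end{document}
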